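\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{The LYZ flow with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Yau and Zhang proved that, in the presence of a suitable subsolution, their flow converges to the solution of the supercritical LYZ equation, provided that the initial potential is smooth and has phase less than $\pi$. We remove both conditions on the initial potential. Every $C^1$ function, of any phase, generates through its admissible envelope a solution which is smooth for all $t>0$. This fails for Lipschitz functions. If there is a subsolution, the flow from any bounded potential becomes smooth after a time linear in the oscillation and converges exponentially. The linear bound is optimal. Finally, the flow from an upper semicontinuous potential converges if and only if the potential has finite energy.
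\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$. Fix a smooth closed real $(1,1)$ form $\chi$ and put $\chi_u=\chi+\ddb u$. If $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $\chi_u$ with respect to $\omega$, the Leung-Yau-Zaslow (LYZ), or deformed Hermitian-Yang-Mills, equation \cite{LYZ,JY} reads
\begin{equation}\label{LYZ}
\theta(\chi_u):=\sum_{i=1}^n\arccot\lambda_i=\theta_0 .
\end{equation}
Here $\theta_0$ is the argument of $\int_M(\chi+\ii\omega)^n$, and we consider the supercritical range $\theta_0\in(0,\pi)$. This paper concerns the flow
\begin{equation}\label{flow}
u_t=\cot\theta(\chi_u)-\cot\theta_0
\end{equation}
of Fu-Yau-Zhang \cite{FYZ}, which acts on the space
\[
\cH=\{v\in C^\infty(M):\theta(\chi_v)<\pi\}.
\]
By a smooth solution we always mean one with $u(t):=u(\cdot,t)\in\cH$.

\subsection{Previous results}
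A smooth function $\underline u$ is a \emph{subsolution} of \eqref{LYZ} if
\begin{equation}\label{sub}
\max_M\max_j\sum_{i\ne j}\arccot\lambda_i(\chi_{\underline u})<\theta_0 .
\end{equation}
Collins-Jacob-Yau \cite{CJY} solved \eqref{LYZ} when there is a subsolution in $\cH$, and Lin \cite{Lin} showed that \eqref{sub} alone implies the existence of a smooth solution. For numerical criteria see Chen \cite{Chen} and Chu-Lee-Takahashi \cite{CLT}. The parabolic result which we improve is the following.

\begin{theorem}[Fu-Yau-Zhang \cite{FYZ}]\label{old}
For $u_0\in\cH$, flow \eqref{flow} has a unique smooth solution on $M\times[0,\infty)$ with $u(0)=u_0$. If $\cH$ contains a subsolution, then $u(t)$ converges smoothly to a solution of \eqref{LYZ}.
\end{theorem}

Later work has weakened the subsolution condition. See Murakami \cite{Mur} for weak convergence in boundary cases, and Datar-Mete-Song \cite{DMS} for unstable examples. As far as we know, the condition $u_0\in\cH$ has been kept throughout. It is used at the very first step of \cite{FYZ}: all estimates there depend on $\max_M\theta(\chi_{u_0})<\pi$, and the second order estimate only propagates a bound which holds at $t=0$.

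The K\"ahler-Ricci flow, in contrast, instantly smooths every potential with zero Lelong numbers, by Guedj-Zeriahi \cite{GZ}; see also \cite{ST,DL}. Flow \eqref{flow} is much more degenerate, since its speed stays bounded when a single eigenvalue tends to infinity. In this respect it is closer to the interior regularity problem for the complex Monge-Amp\`ere equation, where Deng-Hu-Huang-Liu-Sheng-Zhang \cite{Deng} recently proved the regularity of $C^{1,\alpha}$ solutions for $\alpha>1-2/n$.

\subsection{Our results}
An upper semicontinuous function $w:M\to[-\infty,\infty)$ is called \emph{admissible} if $\theta(\chi_h)(x)\le\pi$ whenever a $C^2$ function $h$ touches $w$ from above at $x$. For $w\in C^2(M)$ this just means $\theta(\chi_w)\le\pi$. As usual for viscosity inequalities, admissibility is preserved under uniform and under decreasing limits. In particular, only admissible functions can be attained continuously as initial values of \eqref{flow}. A general function $u_0$ is therefore replaced by its envelope
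\[
P(u_0)=\sup\{w: w\text{ admissible},\ w\le u_0\},
\]
which equals $u_0$ if $u_0$ is admissible. Our existence theorem needs no subsolution.

\begin{theorem}\label{A}
Assume $\cH\neq\emptyset$. For every $u_0\in C^1(M)$, flow \eqref{flow} has a unique smooth solution on $M\times(0,\infty)$ such that $u(t)\to P(u_0)$ uniformly as $t\to0$.
\end{theorem}

This appears to be new already for smooth $u_0$ with $\max_M\theta(\chi_{u_0})=\pi$, where the initial speed takes the value $-\infty$.

Now let $u_0:M\to[-\infty,\infty)$ be any upper semicontinuous function. We show in Proposition \ref{env} that $P(u_0)$ is the limit of a decreasing sequence $v_j\in\cH$. Let $u_j$ be the smooth solution starting at $v_j$, and let $\cI$ be the imaginary part of the Calabi-Yau functional (see Section 2). As in \cite{GZ}, we define the \emph{weak solution} starting from $u_0$, and the \emph{energy} of $u_0$, by
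\begin{equation}\label{weak}
u=\lim_{j\to\infty}u_j,\qquad \cI(u_0)=\lim_{j\to\infty}\cI(v_j)\in[-\infty,\infty).
\end{equation}
Both limits are decreasing and independent of the sequence. If $\cI(u_0)>-\infty$, then $t\mapsto u(t)$ is a continuous path in $W^{1,2}(M)$ starting at $P(u_0)$. For $u_0\in C^1(M)$ it is the solution in Theorem \ref{A}. Our main result describes the longtime behaviour for all initial data.

\begin{theorem}\label{B}
Suppose that \eqref{LYZ} has a subsolution in the sense of \eqref{sub}, and let $\varphi$ be a smooth solution of \eqref{LYZ}. Let $u_0$ be upper semicontinuous and let $u$ be the weak solution starting from $u_0$.
\begin{enumerate}
\item If $\cI(u_0)>-\infty$, then $u(t)$ converges in $W^{1,2}(M)$ to the solution $u^\infty=\varphi+\mathrm{const}$ with $\cI(u^\infty)=\cI(u_0)$. If $\cI(u_0)=-\infty$, then $\sup_Mu(t)\to-\infty$.
\item If $u_0$ is bounded, then $u$ is a smooth solution for
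\[
t>C\osc_M(u_0-\varphi),
\]
where $C$ depends only on $(M,\omega,\chi)$, and $u(t)\to u^\infty$ exponentially in every $C^k$ norm.
\end{enumerate}
In particular, for every $u_0\in C^1(M)$ the flow is smooth for all $t>0$ and converges smoothly to a solution of \eqref{LYZ}.
\end{theorem}

The existence of $\varphi$, and with it the removal of the condition $\underline u\in\cH$, is Lin's theorem. Our contribution concerns $u_0$. The next result shows that the conclusions are sharp.

\begin{theorem}\label{C}
For every $n\ge2$ and $\theta_0\in(0,\pi)$ there is a flat torus $(M,\omega)$ and a form $\chi$ with $\theta(\chi)=\theta_0$, carrying admissible initial data of the following kinds.
\begin{enumerate}
\item A Lipschitz function for which $u(t)\notin C^1(M)$ on an interval $0\le t\le T$, $T>0$.
\item For each large $R$, a continuous function of oscillation $R$ for which $u(t)\notin C^1(M)$ for $0\le t\le cR$, where $c>0$ is independent of $R$.
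\item A function of finite energy for which $u(t)$ is unbounded for every $t$.
\end{enumerate}
\end{theorem}

The main point is the proof of Theorem \ref{A}. We do not estimate a single solution. For $C^1$ data, we approximate the weak solution within $\delta$ by smooth solutions with complex Hessian $o(1/\delta)$. A quantitative strict concavity of $\cot\theta$ then shows that a solution which is $\delta$-close to another one with Hessian bound $\Lambda$ acquires almost the same bound, on the time scale $\delta\Lambda$ (Proposition \ref{key}). We pass the bound from each approximation to the next, and both the losses and the waiting times are summable.

Section 2 contains the preliminary computations. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 3, 4 and 5.

\textbf{Notations:} We assume $\cH\ne\emptyset$ throughout, and fix $\psi\in\cH$ and $\epsilon_0\in(0,1]$ with $\theta(\chi_\psi-\epsilon_0\omega)<\pi$. Positive constants $C,c$ may depend on $M,\omega,\chi,\psi,\epsilon_0$; other dependence is indicated. Forms are identified with Hermitian matrices in unitary frames, and $\|\cdot\|$ is the operator norm. Subscripts $i,\bar j,k$ denote covariant derivatives.

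\section{Preliminary results}

\subsection{The linearized operator}
Let $\Gamma$ be the set of Hermitian matrices with $\theta(A)<\pi$, and let $F=\cot\theta$ on $\Gamma$. The set $\Gamma$ is convex \cite{Yuan}, and $F$ is increasing and concave \cite{Chen,FYZ}. Directly from $\theta<\pi$ we get
\begin{equation}\label{elem}
\lambda_i+\lambda_j>0\ \ (i\ne j),\qquad \lambda_1=\|A\|,\qquad F(A)\le\lambda_n .
\end{equation}
At a diagonal matrix, $F'=(F^{i\bar j})$ is diagonal with $F^{i\bar i}=(1+F^2)/(1+\lambda_i^2)$. For Hermitian $X$ and $x_i=X_{i\bar i}/(1+\lambda_i^2)$,
\begin{equation}\label{hess}
-\sin^2\theta\;F''[X,X]=2\Bigl(\sum_i\lambda_ix_i^2-\cot\theta\bigl(\sum_ix_i\bigr)^2\Bigr)
+\sum_{i\ne j}\frac{(\lambda_i+\lambda_j)|X_{i\bar j}|^2}{(1+\lambda_i^2)(1+\lambda_j^2)} .
\end{equation}

To treat the flow and the envelope together, we consider
\begin{equation}\label{pen}
u_t=F(\chi_u)-\cot\theta_0-\beta(u-f),
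\end{equation}
where $\beta\ge0$ is a constant and $f$ is smooth. When $\beta=0$ we take $f=0$. Along a smooth solution put
\[
\cL=\partial_t-F^{i\bar j}(\chi_u)\nabla_i\nabla_{\bar j},\qquad \cF=\sum_iF^{i\bar i},\qquad q=|\nabla u|^2=\sum_k|u_k|^2 .
\]
We always compute at the centre of normal coordinates in which $w=\chi_u$ is diagonal with $w_{1\bar1}=\lambda_1$. Derivatives of $\lambda_1$ are understood as those of the smooth function $w_{1\bar1}/\omega_{1\bar1}$. This function touches $\lambda_1$ from below, so it may replace $\lambda_1$ in the maximum principle.

\begin{lemma}\label{evol}
There is $C_0=C_0(M,\omega,\chi)$ such that, for every $v\in\cH$,
\begin{gather}
\cL(u-v)\ge-C_v-\beta(u-f),\qquad \cL(u-\psi)\ge\epsilon_0\cF-C-\beta(u-f),\label{L0}\\
\cL q\le-\sum_{i,k}F^{i\bar i}\bigl(|u_{ki}|^2+|u_{k\bar i}|^2\bigr)+C_0(1+q)\cF-\beta(q-|\nabla f|^2),\label{L1}\\
\cL\lambda_1\le-\sum_{i\ge2}F^{i\bar i}\frac{\lambda_1+\lambda_i}{1+\lambda_1^2}|\partial_i\lambda_1|^2+C_0\lambda_1\cF-\beta(\lambda_1-\|\chi_f\|).\label{L2}
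\end{gather}
\end{lemma}

\begin{proof}
For \eqref{L0}, use $F(w)+F'(w)(B-w)\ge F(B)$ with $B=\chi_v$ and $B=\chi_\psi-\epsilon_0\omega$. For \eqref{L1}, insert $u_{tk}=\sum_iF^{i\bar i}w_{i\bar i,k}-\beta(u-f)_k$ into $\cL q$ and commute derivatives.

For \eqref{L2}, apply $\nabla_{\bar1}\nabla_1$ to \eqref{pen}, as in \cite{FYZ}. The first term on the right of \eqref{hess} is nonnegative by concavity, so
\[
u_{t1\bar1}-\sum_iF^{i\bar i}w_{i\bar i,1\bar1}\le-\sum_{i\ne j}F^{i\bar i}\frac{\lambda_i+\lambda_j}{1+\lambda_j^2}|w_{i\bar j,1}|^2-\beta\bigl(\lambda_1-(\chi_f)_{1\bar1}\bigr).
\]
By \eqref{elem} we may keep only the terms with $j=1$. Since $dw=0$, we have $w_{i\bar1,1}=w_{1\bar1,i}$ and $|w_{i\bar i,1\bar1}-w_{1\bar1,i\bar i}|\le C_0\lambda_1$.
\end{proof}

The set $\{A\in\Gamma:F(A)\ge-N,\ \|A\|\le N\}$ is compact and convex. Hence the parabolic Evans-Krylov theorem in its complex form (see \cite[Section 5]{Chu}) and the Schauder estimates give the following.
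\begin{itemize}
\item[(EK)] If a smooth solution of \eqref{pen} satisfies $|u|+|F(\chi_u)|+\lambda_1\le N$ on $M\times[t_1,t_2]$, then each derivative of $u$ is bounded on $M\times[t_1+\tau,t_2]$ in terms of $N$, $\tau>0$, $\beta$ and $f$.
\end{itemize}

It follows that \eqref{pen} has a smooth longtime solution for every initial value in $\cH$. Indeed, $(\cL+\beta)u_t=0$ bounds $u_t$, and hence bounds $u$, $F$ and $\cF$ on finite time intervals. Then \eqref{L2} bounds $\lambda_1$ there, and (EK) applies. Since $\Gamma$ is convex, the comparison principle holds for \eqref{pen}. In particular, flow \eqref{flow} preserves order and does not increase the $C^0$ distance between solutions.

\subsection{The strict concavity of $\cot\theta$}
The power of $\Lambda$ in the next lemma is what makes $C^1$ the threshold in Theorem \ref{A}.

\begin{lemma}\label{conc}
Let $A,B\in\Gamma$, $\Lambda\ge1$ and $0<\eta\le1$. If $\|B\|\le\Lambda$ and $\|A-B\|\ge\eta\Lambda$, then
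\[
F(A)-F(B)-F'(A)(A-B)\ge\frac{\eta^2}{54n\Lambda}.
\]
\end{lemma}

\begin{proof}
We first show that at every point of $\Gamma$
\begin{equation}\label{strict}
-F''[X,X]\ge n^{-1}s^3\|X\|^2,\qquad s=(1+\lambda_1^2)^{-1/2}.
\end{equation}
Put $\theta_i=\arccot\lambda_i$, so that $s=\sin\theta_1$. Both $\theta_i$ and $\theta-\theta_i$ lie in $[\theta_1,\pi-\theta_1]$, so their sines are at least $s$. For $a,b>0$ with $a+b<\pi$, and $\xi=x/\sin a$, $\zeta=y/\sin b$, we have
\begin{align*}
x^2\cot a+y^2\cot b-(x+y)^2\cot(a+b)
&=\frac{\sin a\sin b}{\sin(a+b)}\bigl(\xi^2+\zeta^2-2\xi\zeta\cos(a+b)\bigr)\\
&\ge\xi^2\sin a\sin b\sin(a+b).
\end{align*}
By induction, $\sum_{j\ne i}\lambda_jx_j^2\ge\cot(\theta-\theta_i)(\sum_{j\ne i}x_j)^2$. Apply the inequality once more with $a=\theta_i$, $b=\theta-\theta_i$ and $x=x_i=X_{i\bar i}\sin^2\theta_i$. For each $i$, the first term of \eqref{hess} then contributes to $-F''[X,X]$ at least
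\[
2\sin^2\theta_i\,\frac{\sin\theta_i\sin(\theta-\theta_i)}{\sin\theta}X_{i\bar i}^2\ge s^3X_{i\bar i}^2 ,
\]
because $\sin\theta\le\sin\theta_i+\sin(\theta-\theta_i)$. For $i\ne j$, the coefficient of $|X_{i\bar j}|^2$ in $-F''[X,X]$ is $\csc^2\theta\sin(\theta_i+\theta_j)\sin\theta_i\sin\theta_j$. It is at least $s^3$, because $\sin(\theta_i+\theta_j)\ge\min\{s,\sin\theta\}$. This proves \eqref{strict}.

Let $g(\tau)=F(B+\tau(A-B))$ and $\tau_0=\eta\Lambda/\|A-B\|\le1$. For $\tau\le\tau_0$ the matrix $B+\tau(A-B)$ has norm at most $2\Lambda$, so $s\ge1/(3\Lambda)$ there. Hence
\[
g(1)-g(0)-g'(1)=-\int_0^1\tau g''(\tau)\,d\tau\ge\frac{\tau_0^2}{2}\cdot\frac{\|A-B\|^2}{27n\Lambda^3}=\frac{\eta^2}{54n\Lambda}.\qedhere
\]
\end{proof}

\subsection{The Calabi-Yau functional}
The imaginary part of the functional of Collins-Yau \cite{CY} is
\[
\cI(v)=\frac1{n+1}\sum_{k=0}^n\int_Mv\,\im\bigl[(\chi_v+\ii\omega)^k\wedge(\chi+\ii\omega)^{n-k}\bigr].
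\]
Its first variation in the direction $h$ is $\int_Mh\,\Omega_v$, where $\Omega_v=\im(\chi_v+\ii\omega)^n$ is positive for $v\in\cH$. Thus $\cI$ is increasing on $\cH$, and $\cI(v+a)=\cI(v)+a\int_M\Omega_\psi$ for constants $a$. By the definition of $\theta_0$, it is constant along flow \eqref{flow}; see \cite{FYZ}.

\begin{lemma}\label{pos}
For $v_1,\dots,v_{n-1}\in\cH$, the $(n-1,n-1)$ form
\[
T(v_1,\dots,v_{n-1})=\im\bigl[(\chi_{v_1}+\ii\omega)\wedge\dots\wedge(\chi_{v_{n-1}}+\ii\omega)\bigr]
\]
is strictly positive.
\end{lemma}

\begin{proof}
Restrict the form to a complex hyperplane of a tangent space. By interlacing of eigenvalues, the restrictions $A_j$ of $\chi_{v_j}$ still have phase less than $\pi$. For Hermitian matrices of size $m=n-1$ write $\im\det(A+\ii s\,\Id)=s\,p(A,s)$, where $p$ is homogeneous of degree $m-1$ and $p(\Id,0)=m$. For $s\ne0$, the phase of $(A+\tau\Id)/|s|$ decreases from $m\pi$ to $0$ as $\tau$ runs over $\mathbb R$. So $\tau\mapsto p(A+\tau\Id,s)$ has only real roots, and by continuity the same holds for $s=0$. The roots are negative at $(A_j,1)$. Thus $p$ is hyperbolic, and the points $(A_j,1)$ lie in its cone. The product $s\,p$ therefore has the same two properties. By G\aa rding's inequality \cite{Gar}, its complete polarization at these points is positive, which is the claim.
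\end{proof}

Consequently $\langle g,h\rangle_T=\int_M\ii\partial g\wedge\bar\partial h\wedge T$ is a nonnegative symmetric form on real functions. The second variation of $\cI$ at $v$ is $-n\langle\cdot,\cdot\rangle_{T(v,\dots,v)}$, so $\cI$ is concave on $\cH$. The following lemma adapts B\l ocki's integration by parts \cite{Bl1}.

\begin{lemma}\label{energy}
If $v,w\in\cH$, $w\le v\le R$ and $\cI(w)\ge-R$, then
\[
\|v-w\|_{W^{1,2}}\le C_R\bigl(\cI(v)-\cI(w)\bigr)^{2^{-n}}.
\]
\end{lemma}

\begin{proof}
Constants may depend on $R$. Put $h=v-w$, $m=(v+w)/2$, $g=m-\psi$ and $\varepsilon=\cI(v)-\cI(w)$. By concavity and monotonicity, $|\cI|\le C$ on the triangle with vertices $v,w,\psi$. On each segment $\cI$ is a polynomial of degree at most $n+1$, so its derivatives are controlled by its oscillation. The barycentre $p$ of the triangle lies on $[\psi,m]$, so $\langle g,g\rangle_{T(p,\dots,p)}\le C$. By Lemma \ref{pos}, any $T$ with entries in the triangle satisfies $T\le3^{n-1}T(p,\dots,p)$. Hence $\langle g,g\rangle_T\le C$ for all such $T$.

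Let $T_k$ have $k$ entries $\psi$ and $n-1-k$ entries $m$, and put $E_k=\langle h,h\rangle_{T_k}$. The segment $[w,v]$ gives $E_0+\int_Mh\,\Omega_m\le C\varepsilon$. If $*$ denotes the $n-2$ entries common to $T_k$ and $T_{k+1}$, then
\[
E_k-E_{k+1}=\langle h,g\rangle_{T(v,*)}-\langle h,g\rangle_{T(w,*)},\qquad T(v,*)+T(w,*)=2T_k .
\]
The Cauchy-Schwarz inequality gives $E_{k+1}\le E_k+C\sqrt{E_k}$, so $E_k\le C\varepsilon^{2^{-k}}$. The case $k=n-1$ bounds $\|\nabla h\|_{L^2}$. Finally
\[
0\le\int_Mh\,\Omega_\psi=\int_Mh\,\Omega_m+\sum_{k=0}^{n-1}\langle h,g\rangle_{T_k}\le C\varepsilon^{2^{-n}},
\]
and the Poincar\'e inequality finishes the proof.
\end{proof}

\section{Existence of the longtime solution and proof of Theorem \ref{A}}

Fix $D=(2C_0+1)/\epsilon_0$ and $\kappa=1/(36D)$. In Sections 3.1 and 3.2, $u$ is a smooth solution of \eqref{pen} on $M\times[0,T]$, $T\le1$, such that for some $v\in\cH$ and $L\ge1$
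\begin{equation}\label{hyp}
|u-v|\le\kappa,\qquad \beta(u-f)\le\beta\kappa,\qquad |\nabla u(0)|\le L,\qquad|\nabla f|\le L .
\end{equation}
There the constants may depend on $v$ and $L$. They do not depend on $\beta$, on $T$, on higher derivatives of $f$ and $u(0)$, or on the distance of the phase from $\pi$. For the elliptic equation, estimates which are uniform as the phase tends to $\pi$ were obtained in \cite{FYZ2}.

\subsection{The gradient estimate}
We use a test function of the type in \cite{Bl2,CY}. The idea of comparing with a nearby smooth admissible function appears, for elliptic equations, in Guo-Song \cite{GS} and Huang-Zhang-Zhang \cite{HZZ}.

\begin{proposition}\label{grad}
Under \eqref{hyp}, $|\nabla u|\le C$ on $M\times[0,T]$.
\end{proposition}

\begin{proof}
Let $h=u-v+2\kappa\in[\kappa,3\kappa]$ and
\[
G=\log q-\tfrac14\log h-D(u-\psi)-Kt .
\]
It suffices to bound $q$ at a maximum point of $G$ with $t>0$. Suppose $q\ge2L^2$ there. Since $G_i=0$ and $D\le1/(12h)$, the quantity $Y_i=q_i/q$ satisfies
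\[
|Y_i|=\Bigl|\frac{h_i}{4h}+Dh_i+D(v-\psi)_i\Bigr|\le\frac{|h_i|}{3h}+C .
\]
Write $q_i=a_i+b_i$ with $a_i=\sum_ku_{ki}u_{\bar k}$ and $b_i=\sum_ku_ku_{i\bar k}$. As $u_{i\bar k}=-\chi_{i\bar k}$ for $k\ne i$,
\[
|q_i|^2\le|a_i|^2+2|q_i||b_i|,\qquad|a_i|^2\le q\sum_k|u_{ki}|^2,\qquad|b_i|\le|u_i||u_{i\bar i}|+C\sqrt q .
\]
Thus \eqref{L1} gives $\cL\log q\le\sum_iF^{i\bar i}R_i+2C_0\cF-\beta/2$, where
\[
R_i=\frac{2|Y_i||b_i|-|u_{i\bar i}|^2}{q}\le\frac{|Y_i|^2|u_i|^2}{q}+\frac{C|Y_i|}{\sqrt q}
\le\frac{2|h_i|^2}{9h^2}+\frac{C(1+|h_i|^2)}{\sqrt q}.
\]
In the last step we used both $|u_i|^2\le q$ and $|u_i|\le|h_i|+C$. If $q$ is large, then $R_i\le|h_i|^2/(4h^2)+1$. Since $\cL\log h=h^{-1}\cL h+h^{-2}\sum_iF^{i\bar i}|h_i|^2$, we obtain from \eqref{L0} and \eqref{hyp}
\[
0\le\cL G\le(2C_0+1-D\epsilon_0)\cF+\beta\Bigl(-\frac12+\frac{\kappa}{4h}+D\kappa\Bigr)+C-K\le C-K .
\]
This is impossible for $K=C+1$.
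\end{proof}

\subsection{The complex Hessian estimate and the $u_t$ estimate}
It is essential for us that the next bound is linear in the data.

\begin{proposition}\label{second}
Under \eqref{hyp}, on $M\times[0,T]$ we have
\[
\|\chi_u\|\le C\bigl(1+\max_M\|\chi_{u(0)}\|+\max_M\|\chi_f\|\bigr).
\]
If $\beta=0$, then also $t\,F(\chi_u)^2\le C$.
\end{proposition}

\begin{proof}
Let $Q\ge L^2$ be a bound for $q$ from Proposition \ref{grad}. Following Hou-Ma-Wu \cite{HMW}, put $\Phi(q)=-\frac14\log(2Q-q)$, so that $\frac1{8Q}\le\Phi'\le\frac1{4Q}$ and $\Phi''=4\Phi'^2$. Consider
\[
G=\log\lambda_1+\Phi(q)-D(u-\psi)-Kt
\]
at a maximum point with $t>0$ and $\lambda_1\ge1+2\|\chi_f\|$. By \eqref{L2},
\[
\cL\log\lambda_1\le\sum_i\rho_iF^{i\bar i}|\partial_i\log\lambda_1|^2+C_0\cF-\frac\beta2,
\]
where $\rho_1=1$ and $\rho_i=(1-\lambda_1\lambda_i)/(1+\lambda_1^2)$ for $i\ge2$. For all $i$ we have $\rho_i\le\min\{1,(1+|\lambda_i|)/\lambda_1\}$. Moreover $G_i=0$ gives $|\partial_i\log\lambda_1|^2\le2\Phi'^2|q_i|^2+C$. So, if $\lambda_1$ exceeds a uniform constant,
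\[
\rho_i|\partial_i\log\lambda_1|^2\le\Phi''|q_i|^2+\frac{C(1+|u_{i\bar i}|)}{\lambda_1}\le\Phi''|q_i|^2+\Phi'|u_{i\bar i}|^2+1 .
\]
On the other hand, \eqref{L1} gives
\[
\cL\Phi(q)\le-\sum_iF^{i\bar i}\bigl(\Phi''|q_i|^2+\Phi'|u_{i\bar i}|^2\bigr)+C_0\cF+\frac\beta4 .
\]
Together with \eqref{L0}, this yields
\[
0\le\cL G\le(2C_0+1-D\epsilon_0)\cF+\beta\bigl(-\tfrac14+D\kappa\bigr)+C-K,
\]
which is impossible for $K=C+1$. Since $G-\log\lambda_1$ is uniformly bounded, the first estimate follows.

If $\beta=0$, then $\cL F(\chi_u)=0$. Since $\sum_iF^{i\bar i}(1+\lambda_i^2)=n(1+F^2)$ and $n\ge2$,
\[
\cL(tF^2)\le F^2\le\sum_iF^{i\bar i}|u_{i\bar i}|^2+C\cF .
\]
Hence $\cL(tF^2+q)\le C\cF$. By \eqref{L0}, $\cL\bigl(tF^2+q-K_1(u-\psi)-K_2t\bigr)<0$ for suitable uniform $K_1,K_2$. The maximum principle gives the second estimate.
\end{proof}

\subsection{The envelope}
We obtain $P(f)$ by letting $\beta\to\infty$ in \eqref{pen}. This is a parabolic variant of Berman's approximation of envelopes \cite{Ber}.

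\begin{proposition}\label{env}
Let $f$ be smooth, let $v\in\cH$ with $v\le f$, and let $u^\beta$ solve \eqref{pen} with $u^\beta(0)=v$. Then
\begin{equation}\label{sandwich}
v-C_v/\beta\le u^\beta\le P(f)+C_f/\beta,
\end{equation}
and $u^\beta(1)\to P(f)$ uniformly as $\beta\to\infty$.

For every upper semicontinuous $u_0$, the envelope $P(u_0)$ is the limit of a decreasing sequence in $\cH$. If $u_0$ is continuous, so is $P(u_0)$.
\end{proposition}

\begin{proof}
Put $P'(f)=\sup\{w\in\cH:w\le f\}$.

\emph{Step 1: pointwise convergence to $P'(f)$.} At a maximum of $u^\beta-f$ with $t>0$ we have $\chi_{u^\beta}\le\chi_f$, so $F(\chi_{u^\beta})\le\|\chi_f\|$ by \eqref{elem}. Thus $u^\beta\le f+C_f/\beta$. Since $u^\beta(t)\in\cH$, this gives $u^\beta\le P'(f)+C_f/\beta$. If $w\in\cH$ and $w\le f$, the comparison principle gives
\[
u^\beta\ge w-C_w/\beta-e^{-\beta t}\max_M|w-v|,\qquad C_w=\max_M|F(\chi_w)-\cot\theta_0| .
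\]
Hence \eqref{sandwich} holds with $P'(f)$, and $u^\beta(1)\to P'(f)$ pointwise.

\emph{Step 2: equicontinuity.} We double the variables as in \cite{CIL}. Write $u=u^\beta$ with $\beta\ge1$; these functions are uniformly bounded. Let $0<\sigma<1/2$, let $a>0$ be a small constant, and consider on $M\times M\times[0,1]$
\[
Z=(1-\sigma)u(x,t)+\sigma\psi(x)-u(y,t)-\rho\bigl(d(x,y)^2\bigr),\qquad\rho(s)=a\sigma\log(1+s/r^2).
\]
Choose $r>0$, independent of $\beta$, so small that $d=d(x,y)\le a\sigma$ at a maximum point of $Z$. Let $\Pi$ be parallel transport from $x$ to $y$. It is unitary, as $\omega$ is K\"ahler. For a real unit vector $\xi$ at $x$, the second variation formula gives
\[
d(\exp_xs\xi,\exp_ys\Pi\xi)^2\le d^2(1+Cs^2)+o(s^2).
\]
Since $\rho$ is increasing and concave with $s\rho'(s)\le a\sigma$, it follows that
\[
\nabla^2\bigl((1-\sigma)u+\sigma\psi\bigr)(\xi,\xi)\le\nabla^2u(\Pi\xi,\Pi\xi)+Ca\sigma .
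\]
Add the same inequality for $J\xi$, and use $\|\chi(x)-\Pi^*\chi(y)\|\le Cd$. We get
\[
\Pi^*\chi_u(y)\ge(1-\sigma)\chi_u(x)+\sigma(\chi_\psi(x)-Ca\omega).
\]
Fix $a$ with $Ca\le\epsilon_0$. By concavity, $F(\chi_u(y))\ge(1-\sigma)F(\chi_u(x))-C\sigma$. If $t>0$, then
\[
0\le Z_t\le C\sigma-\beta\bigl[(1-\sigma)(u-f)(x)-(u-f)(y)\bigr].
\]
As $f$ is Lipschitz and $d\le a\sigma$, we obtain $\max Z\le C_{f,v}\sigma$. The same holds if $t=0$, since $v$ is Lipschitz. Therefore $u(x,t)-u(y,t)\le C'_{f,v}\sigma$ whenever $d(x,y)\le r$. So the convergence in Step 1 is uniform.

\emph{Step 3: $P'(f)=P(f)$.} Clearly $P'(f)\le P(f)$. For the converse we may, by Step 2, choose $v$ with $P'(f)-\kappa/2\le v\le P'(f)$. Then \eqref{hyp} holds for large $\beta$, so $\chi_{u^\beta}$ is bounded on $M\times[0,1]$ independently of $\beta$, by Proposition \ref{second}.

Let $w\le f$ be admissible, and subtract a constant from $\psi$ so that $\psi\le f$. For $0<\sigma<1$, suppose that
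\[
(1-\sigma)w+\sigma\psi-u^\beta-Re^{-\beta t},\qquad R=\max_M(f-v),
\]
has a positive maximum on $M\times[0,1]$. It is attained at some $t>0$. At that point $\chi_{u^\beta}=(1-\sigma)B+\sigma\chi_\psi$ with $B\in\overline\Gamma$, because $w$ is admissible. Hence $\chi_{u^\beta}-\sigma\epsilon_0\omega\in\Gamma$. As $\chi_{u^\beta}$ is bounded, $F(\chi_{u^\beta})-\cot\theta_0\ge-C_\sigma$ there, with $C_\sigma$ independent of $\beta$. We also have $u^\beta_t\le\beta Re^{-\beta t}$ at this point, so \eqref{pen} gives $f-u^\beta-Re^{-\beta t}\le C_\sigma/\beta$. Thus the maximum is at most $C_\sigma/\beta$. Taking $t=1$ and letting $\beta\to\infty$ and then $\sigma\to0$, we get $w\le P'(f)$.

\emph{Step 4: general data.} The map $P$ does not increase $C^0$ distances. So for continuous $f$ also, $P(f)$ is a uniform limit of functions in $\cH$. Given $u_0$, take continuous $f_j\downarrow u_0$. The limit of $P(f_j)$ is admissible and lies between $P(u_0)$ and $u_0$, so it equals $P(u_0)$. Finally choose $v_j\in\cH$ with $2^{-j}\le v_j-P(f_j)\le2^{1-j}$.
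\end{proof}

We can now justify definition \eqref{weak}. If $v_j$ and $v'_k$ both decrease to $P(u_0)$, then for given $k$ and $\varepsilon>0$ compactness gives $v_j\le v_k'+\varepsilon$ for large $j$. So the limits in \eqref{weak} do not depend on the sequence. If $u_0$ is continuous, then $u_j\to u$ uniformly, by Dini's theorem and the comparison principle. If $\cI(u_0)>-\infty$, then Lemma \ref{energy} and the conservation of $\cI$ give
\begin{equation}\label{W12}
\|u_j(t)-u(t)\|_{W^{1,2}}\le C\bigl(\cI(v_j)-\cI(u_0)\bigr)^{2^{-n}},
\end{equation}
with $C$ independent of $j$ and $t$ on any time interval on which $u_1$ is bounded above. In particular $u(t)$ is continuous in $W^{1,2}$ for $t\ge0$.

\begin{lemma}\label{approx}
Let $u_0\in C^1(M)$ and let $u$ be its weak solution. There are $T_0,C>0$ depending on $u_0$, and for each small $\delta>0$ a smooth solution $U^\delta$ of \eqref{flow}, such that on $M\times[0,T_0]$
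\[
|U^\delta-u|\le\delta,\qquad t\,F(\chi_{U^\delta})^2\le C,\qquad\lim_{\delta\to0}\ \delta\max_{M\times[0,T_0]}\|\chi_{U^\delta}\|=0 .
\]
\end{lemma}

\begin{proof}
Mollify $u_0$ at scale $\delta$, using a partition of unity. Since $\nabla u_0$ is uniformly continuous, the resulting functions satisfy
\[
\|f_\delta-u_0\|_{C^0}=o(\delta),\qquad\|f_\delta\|_{C^1}\le C,\qquad\|f_\delta\|_{C^2}=o(1/\delta).
\]
Fix $v\in\cH$ with $\kappa/4\le P(u_0)-v\le\kappa/2$. For small $\delta$ we have $v\le f_\delta$ and $|P(f_\delta)-P(u_0)|\le\delta/2$. Apply Proposition \ref{env} to $f_\delta$ and $v$. For large $\beta=\beta(\delta)$, condition \eqref{hyp} holds with $v$ and $L$ independent of $\delta$, and $w_\delta=u^\beta(1)$ satisfies $|w_\delta-P(u_0)|\le\delta$. By Propositions \ref{grad} and \ref{second}, $|\nabla w_\delta|\le C$ and $\max_M\|\chi_{w_\delta}\|=o(1/\delta)$.

Let $U^\delta$ solve \eqref{flow} with initial value $w_\delta$. By comparison, $|U^\delta-u|\le\delta$ and $|U^\delta-v|\le\kappa/2+\delta+C_vt$. So \eqref{hyp} holds with $\beta=0$ on an interval $[0,T_0]$ independent of $\delta$, and Proposition \ref{second} applies again.
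\end{proof}

\subsection{The smoothing estimate}
For $N\ge1$ write $b(u)=\log(\lambda_1(\chi_u)+N+1)$.

\begin{proposition}\label{key}
For each $N\ge1$ there is $c_N\in(0,1)$ with the following property. Let $u,v$ be smooth solutions of \eqref{flow} on $M\times[t_0,t_1]$ with
\[
|F(\chi_u)|\le N,\qquad|u-v|\le\delta,\qquad\|\chi_v\|\le\Lambda,
\]
where $\delta>0$ and $\Lambda\ge N^2+N+1$. Let $0<\eta\le1$, put $m=\log(\Lambda+N+1)$, and assume that $\ell:=c_N\eta^4/(\delta\Lambda)\ge1$. Then for $t\in[t_0,t_1]$
\[
\max_Mb(u(t))\le\max\Bigl\{m+2\eta,\ \max_Mb(u(t_0))+\eta-\ell(t-t_0)\Bigr\}.
\]
\end{proposition}

\begin{proof}
Constants may depend on $N$. Put $b=b(u)$, $h=u-v$ and
\[
G=b-\mu h/\delta,\qquad\mu=c_1\eta^2,
\]
where $c_1\le1/2$ will be chosen below. Let $x$ be a maximum point of $G(\cdot,t)$ with $G(x,t)\ge m+\eta+\mu$. We claim that $G_t\le-2\ell$ at $(x,t)$.

At this point $b\ge m+\eta$, so $\lambda_1\ge(1+\eta)\Lambda$ and $\|\chi_u-\chi_v\|\ge\eta\Lambda$. By Lemma \ref{conc},
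\begin{equation}\label{good}
\cL h=F(\chi_u)-F(\chi_v)-F'(\chi_u)(\chi_u-\chi_v)\ge\frac{\eta^2}{54n\Lambda}.
\end{equation}
Since $x$ maximizes $G$, we have $b(\cdot,t)\le b(x,t)+1$ on all of $M$. Therefore $|\Delta h(\cdot,t)|\le C\lambda_1$ on $M$, where $\lambda_1$ denotes the value at $(x,t)$. The gradient estimate for the Poisson equation,
\[
\max_M|\nabla h|\le C\bigl(r^{-1}\max_M|h|+r\max_M|\Delta h|\bigr),\qquad0<r\le1,
\]
with $r=\sqrt{\delta/\lambda_1}$ gives $|\nabla h|^2\le C\delta\lambda_1$. As $\nabla G=0$, we get $|\nabla b|^2\le C\mu^2\lambda_1/\delta$ at $(x,t)$.

By \eqref{elem}, $\lambda_i\ge-N$. Since $\lambda_1\ge N^2+N+1$, this implies
\[
(\lambda_1+\lambda_i)(\lambda_1+N+1)\ge1+\lambda_1^2 .
\]
So, when $\cL b$ is computed from \eqref{L2}, the coefficient of $|\partial_i\lambda_1|^2$ is nonpositive for every $i\ge2$. Using $F^{1\bar1}\le(1+N^2)\lambda_1^{-2}$ and $\cF\le n(1+N^2)$, we find
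\begin{equation}\label{bad}
\cL b\le F^{1\bar1}|\partial_1b|^2+C_0\cF\le\frac{C_1\mu^2}{\delta\Lambda}+C_1,
\end{equation}
where $C_1\ge1$ does not depend on $c_1$. Choose $c_1=1/(108nC_1)$, and define $c_N$ by $(C_1+2)c_N=c_1/(108n)$. Then \eqref{good} and \eqref{bad} give
\[
G_t\le\cL G\le C_1-\frac{c_1\eta^4}{108n\,\delta\Lambda}=C_1-(C_1+2)\ell\le-2\ell,
\]
as claimed.

It follows that
\[
\max_MG(\cdot,t)\le\max\bigl\{m+\eta+\mu,\ \max_MG(\cdot,t_0)-\ell(t-t_0)\bigr\}.
\]
Indeed, at the first time when the left side exceeded the right side by a given $\varepsilon>0$, we would have $G_t\ge-\ell$ at a maximum point. Since $|G-b|\le\mu\le\eta/2$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $U^\delta$ and $T_0$ be as in Lemma \ref{approx}, and fix $\tau\in(0,T_0/2)$. There is $N\ge1$ with $|F(\chi_{U^\delta})|\le N$ on $M\times[\tau,T_0]$ for all small $\delta$. Put $C_2=4e^4/c_N$ and choose $\varepsilon>0$ with $16C_2\varepsilon\le\min\{1,\tau\}$. Then choose $\delta_0$ so small that $\Lambda_0:=\varepsilon/\delta_0\ge N^2+N+1$ and
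\begin{equation}\label{rough}
\|\chi_{U^\delta}\|\le\varepsilon/\delta\quad\text{on }M\times[0,T_0]\text{ for all }\delta\le\delta_0 .
\end{equation}
Define $\delta_j=32^{-j}\delta_0$, $\eta_j=2^{-j}$, $U_j=U^{\delta_j}$, and
\begin{align*}
m_0&=\log(\Lambda_0+N+1),&m_{j+1}&=m_j+2\eta_j,\\
t_0&=\tau,&t_{j+1}&=t_j+4(j+1)2^{-j}C_2\varepsilon .
\end{align*}
Then $m_j\le m_0+4$ and $t_j\le\tau+16C_2\varepsilon\le2\tau$. We prove by induction that
\begin{equation}\label{ind}
b(U_j)\le m_j\quad\text{on }M\times[t_j,T_0].
\end{equation}
For $j=0$ this is \eqref{rough}. Assume it for $j$. We apply Proposition \ref{key} on $[t_j,T_0]$ with
\[
u=U_{j+1},\quad v=U_j,\quad\delta=2\delta_j,\quad\eta=\eta_j,\quad\Lambda=e^{m_j}-N-1\in[\Lambda_0,2e^4\Lambda_0].
\]
This is allowed, because
\[
\ell\ge\frac{c_N16^{-j}}{4e^4\,32^{-j}\varepsilon}=\frac{2^j}{C_2\varepsilon}\ge1 .
\]
By \eqref{rough}, $b(U_{j+1})\le m_0+(j+1)\log32\le m_j+4(j+1)$ at time $t_j$. Since $\ell(t_{j+1}-t_j)\ge4(j+1)$, we obtain \eqref{ind} for $j+1$.

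Thus $\chi_{U_j}$ and $F(\chi_{U_j})$ are bounded on $M\times[2\tau,T_0]$ independently of $j$. By (EK), the uniform limit $u$ is a smooth solution for $2\tau<t\le T_0$. As $\tau$ is arbitrary, it is a smooth solution on $M\times(0,T_0]$. By the comparison principle, for $t\ge T_0/2$ it coincides with the smooth longtime solution starting at $u(T_0/2)\in\cH$. We have already seen that $u$ is continuous up to $t=0$, with $u(0)=P(u_0)$.

If $u'$ is another such solution, then $\max_M|u(t)-u'(t)|\le\max_M|u(s)-u'(s)|$ for $0<s<t$, and the right side tends to $0$ with $s$. This proves uniqueness. \qed

\section{Convergence of the longtime solution and proof of Theorem \ref{B}}

By Lin's theorem \cite{Lin}, a subsolution yields a smooth solution $\varphi$ of \eqref{LYZ}. We replace $\chi$ by $\chi_\varphi$ and $u$ by $u-\varphi$, which changes $\cI$ only by a constant. So in this section $\theta(\chi)=\theta_0$ and $\varphi=0$. Constants now solve \eqref{flow}. Hence $\max_Mu(t)$ is nonincreasing and $\min_Mu(t)$ is nondecreasing along smooth solutions. Around each point of $M$ we fix holomorphic coordinates on a ball $B_2\subset\mathbb R^{2n}$, in which $\omega$, $\omega^{-1}$, $\chi$ and their derivatives are bounded independently of the point.

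\subsection{The oscillation estimate}
The following estimate does not depend on the initial data. We use sliding paraboloids, as in Savin \cite{Sav} and Wang \cite{Wang}; compare also the $C^0$ estimate of Phong-T\^o \cite{PT}.

\begin{lemma}\label{osc}
There is $c>0$ such that every smooth solution of \eqref{flow} satisfies
\[
\osc_Mu(t+2)\le\osc_Mu(t)-c\min\{1,\osc_Mu(t)\}.
\]
\end{lemma}

\begin{proof}
We may assume $t=0$, $\min_Mu(0)=0$ and $\max_Mu(0)=S>0$. Put $a=\min\{a_0,S/2\}$, with $a_0$ a small uniform constant. If $\min_Mu(1)\ge a/4$, we are done. Otherwise take the coordinates centred at a point where $u(1)<a/4$, and put $h=u/a\ge0$.

For $|y|<1/2$ and $0<s<1/2$, the function $t-s-|x-y|^2$ is negative when $t=0$, and when $|x|\ge3/2$ and $t\le1$. It exceeds $h$ at $(0,1)$. So it first touches $h$ from below at a point of $B_{3/2}\times(0,1)$. Let $\Sigma$ be the set of all these contact points. On $\Sigma$,
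\[
h\le1,\quad D^2h\ge-2\Id,\quad h_t\le1,\quad(y,s)=\bigl(x+\tfrac12Dh,\ t-h-\tfrac14|Dh|^2\bigr).
\]
In particular $H=\ddb h\ge-C\omega$. Since $h_t=a^{-1}(F(\chi+aH)-F(\chi))$, monotonicity gives $h_t\ge-C$ if $a_0$ is small. If $H$ has an eigenvalue at least $R$, then $H\ge-C\,\Id+RE$ for a rank one projection $E$. Monotonicity and Taylor's formula then give $h_t\ge cR-C-C_Ra$. This contradicts $h_t\le1$, once $R$ is fixed large and then $a_0$ small. So $H$ is bounded on $\Sigma$. Hence the Euclidean Laplacian of $h$ is bounded there, and so is $D^2h$.

The map $(x,t)\mapsto(y,s)$ has Jacobian $(1-h_t)\det(\Id+\frac12D^2h)$, which is therefore bounded on $\Sigma$. By the area formula, $|\Sigma|\ge c$. As $u\le S/2$ on $\Sigma$,
\[
\int_0^1\!\!\int_M(S-u)\,\omega^n\,dt\ge cS .
\]
By concavity, $S-u\ge0$ is a supersolution of the fixed linear equation $w_t=F^{i\bar j}(\chi)w_{i\bar j}$. Its heat kernel has a positive lower bound for times in $[1,2]$. So $S-u(2)\ge c\int_M(S-u(t))\omega^n$ for every $t\in[0,1]$. Integrating in $t$ gives $\max_Mu(2)\le(1-c)S$.
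\end{proof}

\subsection{Second order estimates}
We use the parabolic version, due to Wang \cite[Theorem 1.1]{Wang}, of Savin's small perturbation theorem. Let $\mathcal G(X,x)$ be a degenerate elliptic operator on real symmetric matrices with $\mathcal G(0,x)=0$, which is $C^2$ and uniformly elliptic for $\|X\|\le2\rho$. The theorem gives $\epsilon_1>0$ such that every solution of $w_t=\mathcal G(D^2w,x)$ on $B_1\times(-1,0]$ with $|w|\le\epsilon_1$ satisfies $\|D^2w\|\le\rho$ on $B_{1/2}\times(-1/4,0]$. The constant $\epsilon_1$ depends only on the dimension, on $\rho$, and on the bounds for $\mathcal G$ on $\{\|X\|\le2\rho\}$.

\begin{lemma}\label{small}
There are $\epsilon_1\in(0,1)$ and $C$ such that, for $0<r\le1$, every smooth solution with $\osc_Mu(t_0)\le\epsilon_1r^2$ satisfies $\|\chi_u\|+|F(\chi_u)|\le C$ for $t\ge t_0+r^2$.
\end{lemma}

\begin{proof}
After subtracting a constant, $|u|\le\epsilon_1r^2$ from time $t_0$ on. Fix $t\ge t_0+r^2$. In each of our charts, $w(x,s)=r^{-2}u(rx,t+r^2s)$ solves $w_s=\mathcal G(D^2w,x)$ with
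\[
\mathcal G(X,x)=F\bigl(\chi(rx)+X^{1,1}\bigr)-\cot\theta_0 .
\]
Here $X^{1,1}$ is the complex Hessian determined by $X$, and eigenvalues are taken with respect to $\omega(rx)$. To define $\mathcal G$ for all $X$, replace $F$ by $\max\{F,-N\}$ on $\Gamma$ and by $-N$ elsewhere. For $N$ large, depending on $u$, this changes neither the equation for $w$ nor the operator near $X=0$. The hypotheses of Wang's theorem hold for a small $\rho$, uniformly in $r$, $N$ and the chart. Hence $\chi_{u(t)}$ lies in a fixed compact subset of $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $v_j$ and $u_j$ be as in \eqref{weak}.

We first prove (2). Put $S=\osc_Mu_0$. Since constants are admissible, $\inf u_0\le P(u_0)\le\sup u_0$, and hence $\limsup_j\osc_Mv_j\le S$. Suppose $S<\epsilon_1$. For every $r\le1$ with $r^2>S/\epsilon_1$, Lemma \ref{small} applies to $u_j$ with $t_0=0$ for all large $j$. By (EK), $u$ is a smooth solution for $t>S/\epsilon_1$. Suppose next $S\ge\epsilon_1$. Lemma \ref{osc} gives $\osc_Mu_j(CS)\le\epsilon_1$ for large $j$. So $u$ is a smooth solution for $t>CS+1$, and $CS+1\le(C+\epsilon_1^{-1})S$.

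In both cases $u_j(t)\to u(t)$ smoothly for large $t$, so $\cI(u(t))=\cI(u_0)$. By Lemma \ref{osc}, $\osc_Mu(t)$ decays exponentially. The intervals $[\min_Mu(t),\max_Mu(t)]$ are nested, so $u(t)$ converges exponentially in $C^0$ to a constant $u^\infty$. By Lemma \ref{small} and (EK), all derivatives of $u(t)$ are bounded as $t\to\infty$. Interpolation gives exponential convergence in every $C^k$, and thus $\cI(u^\infty)=\cI(u_0)$.

We now prove (1). By (2), each $u_j(t)$ converges smoothly to the constant $a_j$ with $\cI(a_j)=\cI(v_j)$. If $\cI(u_0)=-\infty$, then $a_j\to-\infty$, and $u\le u_j$ gives $\sup_Mu(t)\to-\infty$. If $\cI(u_0)>-\infty$, then $a_j$ tends to the constant $u^\infty$ with $\cI(u^\infty)=\cI(u_0)$. As $u_1\le\max_Mv_1$, estimate \eqref{W12} holds uniformly in $t\in[0,\infty)$. Hence
\[
\limsup_{t\to\infty}\|u(t)-u^\infty\|_{W^{1,2}}\le C\bigl(\cI(v_j)-\cI(u_0)\bigr)^{2^{-n}}+C|a_j-u^\infty|,
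\]
and we let $j\to\infty$. The last assertion of the theorem follows from (2) and Theorem \ref{A}. \qed

\section{Sharpness and proof of Theorem \ref{C}}

Let $E$ be an elliptic curve, $M=E^n$, $\omega=\ii\sum_kdz_k\wedge d\bar z_k$ and $\chi=\cot(\theta_0/n)\,\omega$. Put
\[
p=\cot\frac{(n-1)\theta_0}{n},\qquad m=p+\cot\frac{\theta_0}{n}>0,\qquad\gamma=1+p^2 .
\]
A smooth function $u$ of $z=z_1$ alone lies in $\cH$ exactly when $m+u_{z\bar z}>0$. In that case $F(\chi_u)=p-\gamma/(m+u_{z\bar z})$. By uniqueness the flow preserves this class of functions, and $U=u-\gamma t/m$ satisfies
\begin{equation}\label{red}
U_t=-\frac{\gamma}{m+U_{z\bar z}}<0 .
\end{equation}
The density $m+U_{z\bar z}$ then solves a very fast diffusion equation in two real variables. Our examples are modelled on the delayed regularity known for such equations \cite{Vaz}.

Cutting off $\varepsilon\log|z|$, with $\varepsilon>0$ small, we obtain a function $G$ on $E$ with $\max G=0$, equal to $\varepsilon\log|z|$ near $0$, and smooth with $G_{z\bar z}\ge-m/2$ away from $0$. Let $g$ be a smooth convex function on $(-\infty,0]$ with $0\le g'\le1$. It is the decreasing limit of smooth convex functions $g_j$ which are constant near $-\infty$ and satisfy $0\le g_j'\le g'$. The functions $v_j=g_j(G)$ are smooth, and $m+(v_j)_{z\bar z}\ge m/2$. So $u_0=g(G)$ is admissible, and we may use $v_j$ in \eqref{weak}. Note that the phases of the $v_j$ even stay below a fixed number less than $\pi$. Let $U_j$ be the corresponding solutions of \eqref{red}, and $U$ their limit. By \eqref{red}, $U(t)\le u_0$.

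\begin{proof}[Proof of Theorem \ref{C}]
For (1) and (2), take $u_0=Re^{G/R}$ with $R\ge\varepsilon$. This function has oscillation $R$, equals $R|z|^{\varepsilon/R}$ near $0$, and is Lipschitz if $R=\varepsilon$. For $\frac12\le s\le1$ and $z\ne0$,
\[
u_0\bigl(m+s(u_0)_{z\bar z}\bigr)\ge\tfrac12\bigl(mRe^{G/R}+e^{2G/R}|G_z|^2\bigr).
\]
Let $k_R$ be the infimum of the right side. Near $0$ we have $e^{2G/R}|G_z|^2=\frac{\varepsilon^2}{4}|z|^{2\varepsilon/R-2}$, so $k_R>0$. Moreover $k_R\ge cR$ for large $R$. Indeed, the first term is at least $mR/e$ where $G\ge-R$, and the second is at least $\frac{\varepsilon^2}{4}e^{R/\varepsilon}$ where $G<-R$.

Put $T_R=k_R/(2\gamma)$ and $W=(1-\gamma t/k_R)u_0$ for $0\le t\le T_R$. For $z\ne0$,
\[
W_t=-\frac{\gamma u_0}{k_R}\le-\frac{\gamma}{m+W_{z\bar z}} .
\]
At $z=0$, no smooth function touches $W(\cdot,t)$ from above. So the maximum principle gives $W\le U_j$ for every $j$, and therefore
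\[
\tfrac12u_0\le U(t)\le u_0\qquad\text{for }0\le t\le T_R .
\]
Hence $u(t)$ is not differentiable along $\{z=0\}$ for these $t$. This proves (1) and (2).

For (3), take $u_0=-\log(1-G)$. For functions of $z$ we have $\Omega_v=c(m+v_{z\bar z})\omega^n$, and so
\[
\cI(v_j)=c\int_M\bigl(mv_j-\tfrac12|(v_j)_z|^2\bigr)\omega^n .
\]
Here $v_j\ge u_0\in L^1$. Also $|(v_j)_z|\le|G_z|/(1-G)$, which lies in $L^2$ because it is $O\bigl(1/(|z|\,|\log|z||)\bigr)$ near $0$. Thus $\cI(u_0)>-\infty$. On the other hand, $u(t)\le u_0+\gamma t/m$ is unbounded for every $t$.
\end{proof}

\end{document}
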